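\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\hL}{\widehat{\Lambda}}

\title[Intertwining and the inverse local time]{Intertwining, Robin conditions and the inverse local time of non-self-adjoint Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patie, Savov and Zhao showed that two Markov processes have the same inverse local time at a regular point when their killed semigroups are intertwined by a suitable mass preserving operator. We prove a converse, and we replace the point by the support of an arbitrary continuous additive functional. We first show that a closed densely defined operator which intertwines two Robin semigroups intertwines all of them, Neumann and Dirichlet included, and that it has a trace which intertwines the inverse local times. Conversely, two right processes have the same inverse local time if and only if their Robin semigroups are intertwined with those of a third process by sub-Markov kernels that fix the boundary. A single operator suffices under a non-degeneracy condition, and does not suffice in general. At a regular point we replace the hypotheses of Patie, Savov and Zhao by necessary and sufficient conditions, and we characterize the processes that are linked to a Krein string. As an application, we classify the self-similar recurrent extensions on the half-line, with jumps of either sign, up to intertwining.
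\end{abstract}

\maketitle

\section{Introduction}

A celebrated theorem of Krein states that an inhomogeneous string can be recovered from its response to a force applied at one end. Knight \cite{Kn} and Kotani and Watanabe \cite{KW} gave it a probabilistic form: a quasi-diffusion is determined by the law of its inverse local time at the origin. A general Markov process is not, and one may ask what two processes with the same inverse local time have in common. The work on Kac's question about the shape of a drum suggests an answer, since the classical isospectral domains come with an operator that intertwines their heat semigroups. Arendt, ter Elst and Kennedy \cite{AEK} studied how such operators depend on the boundary condition. They proved in particular that a unitary operator which intertwines the Robin Laplacians of two Lipschitz domains for two values of the parameter does so for all values, and also intertwines the Dirichlet Laplacians. Without self-adjointness the appropriate notion is weak similarity, that is, intertwining by a closed, densely defined, injective operator with dense range. Arov \cite{Ar} showed that a minimal linear system is determined up to weak similarity by its transfer function, and Malamud and Mogilevskii \cite{MM} proved the analogous result for Weyl functions, see also \cite{HMM}.

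The connection between weak similarity and local times was found by Patie, Savov and Zhao \cite[Theorem 2.1]{PSZ}. They consider two Markov semigroups $P$ and $Q$ with a regular point $b$, and a weak similarity $\Lambda$ such that $\Lambda$ and its adjoint preserve the constant function. They show that if $\Lambda$ intertwines the semigroups killed at $b$, then
\[P_t\Lambda f=\Lambda Q_tf,\]
and the two inverse local times at $b$ have the same law. Under four more identities at $b$, they also pass from the unkilled relation to the killed one. Their theorem concerns a single point, and it does not produce an intertwining from the local time.

Our first question is how much of this survives for an arbitrary boundary and an arbitrary closed operator. The inverse local time is then a Markov additive process, which encodes the Dirichlet-to-Neumann operators at all frequencies. We show that intertwining two Robin semigroups is enough to intertwine all of them, and that the operator then has a trace which intertwines the inverse local times. No symmetry, injectivity or mass preservation is assumed.

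We then turn to the converse. One would like equality of the inverse local times to yield an operator that intertwines both the killed and the unkilled semigroups. We prove this under a non-degeneracy condition, and we disprove it in general. What holds with no hypothesis at all is a statement in two steps: the inverse local times agree if and only if both processes are intertwined with a third one by sub-Markov kernels that fix the boundary.

Finally we return to a regular point. There we give necessary and sufficient conditions for the conclusions of \cite{PSZ}, and we show that for positive operators the converse holds with the given operator. The extension of Krein's theory in \cite{PSZ} starts from an intertwining with a quasi-diffusion, and we determine when there is one.

The results are stated in Section~\ref{sec:main}, after the preliminaries below, and are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} treats self-similar semigroups and contains the counterexamples.

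\subsection{Preliminaries}
Let $X$ be a right process in the sense of Sharpe \cite{Sh} on a Radon space $E$, with semigroup $P$. The lifetime may be finite, and functions vanish at the cemetery. Let $\ell$ be a finite positive continuous additive functional of $X$, which we call the \emph{local time}, and put
\[\tau_s=\inf\{t\geq0;\ \ell_t>s\},\qquad T=\tau_0,\qquad B=\{x\in E;\ \Prob_x(T=0)=1\}.\]
We call $B$ the \emph{boundary}. Recall from \cite[\S\S64--65]{Sh} that $T$ is a.s.\ the hitting time of $B$, that $d\ell$ is carried by the times spent in $B$, and that $X_{\tau_s}\in B$ whenever $\tau_s<\infty$. The Markov additive process $(\tau_s,X_{\tau_s})_{s\geq0}$ is the \emph{inverse local time}. Its law is encoded by the semigroups
\[S^q_sh(x)=\E_x[e^{-q\tau_s}h(X_{\tau_s});\ \tau_s<\infty],\qquad x\in B,\ q>0.\]
The \emph{Robin semigroups} are
\[P^\kappa_tf(x)=\E_x[e^{-\kappa\ell_t}f(X_t)],\quad 0\leq\kappa<\infty,\qquad P^\infty_tf(x)=P^\dagger_tf(x)=\E_x[f(X_t);\ t<T].\]
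For reflected Brownian motion, $P^0=P$ and $P^\dagger$ are the Neumann and Dirichlet semigroups, and $S^q$ is generated by minus a Dirichlet-to-Neumann operator.

Let $\fm$ be an excessive measure, that is, a $\sigma$-finite measure with $\fm P_t\leq\fm$. The Revuz measure $\nu_A$ of a positive continuous additive functional $A$ is the increasing limit
\begin{equation}\label{eq:revuz}
\nu_A(f)=\ \uparrow\lim_{p\to\infty}p\,\E_\fm\int_0^\infty e^{-pt}f(X_t)\,dA_t,\qquad f\geq0,
\end{equation}
see \cite{FG88,Ge}. We write $\nu=\nu_\ell$. This measure is carried by $B$, and we take it to be $\sigma$-finite, as it always is for Borel right processes. We put $H=L^2(\fm)$ and $K=L^2(\nu)$.

We use the following standard facts \cite{Ge,Sh}. Each of $P^\kappa$ and $S^q$ is the semigroup of a right process, where $P^\dagger$ lives on $E\setminus B$. A $\sigma$-finite measure $\xi$ is excessive for a right process with resolvent $(U_p)$ as soon as $p\,\xi U_p\leq\xi$ for all $p>0$. The semigroup is then a strongly continuous contraction semigroup on $L^2(\xi)$.

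Let $U_{q,\kappa}$ be the resolvent of $P^\kappa$, with $U_q=U_{q,0}$ and $U_q^\dagger=U_{q,\infty}$. For $q,\kappa\in(0,\infty)$, let
\[W_{q,\kappa}h(x)=\E_x\int_0^\infty e^{-qt-\kappa\ell_t}h(X_t)\,d\ell_t .\]
We shall see in Lemma~\ref{lem:R} that the following operators are bounded:
\[\beta_{q,\kappa}=W_{q,\kappa}:K\to H,\qquad \gamma_{q,\kappa}=U_{q,\kappa}:H\to K,\qquad g_{q,\kappa}=W_{q,\kappa}:K\to K .\]
Thus $\beta$ solves the Robin problem with given boundary data, and $\gamma$ takes the boundary values of the resolvent.

Let $Y$ be a second process of the same kind, possibly on another space, with Robin semigroups $Q^\kappa$ and excessive measure $m$. An index $X$ or $Y$ shows which process is meant. For an operator $\Lambda$, we write $\D_\Lambda$ for its domain and $\hL$ for its adjoint. We say that $\Lambda$ \emph{intertwines} $P^\kappa$ and $Q^\kappa$ if $P_t^\kappa\Lambda\subseteq\Lambda Q_t^\kappa$ for all $t$. This means that $Q_t^\kappa f\in\D_\Lambda$ and $P_t^\kappa\Lambda f=\Lambda Q_t^\kappa f$ for $f\in\D_\Lambda$. As in \cite{PSZ}, $\cC$ denotes the class of closed, densely defined, injective operators with dense range.

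\section{Statements of main results}\label{sec:main}

\subsection{Intertwining relations and inverse local time}
The first theorem goes from the semigroups to the boundary.

\begin{theorem}\label{thm:direct}
Let $\Lambda$ be a closed densely defined operator from $H_Y$ to $H_X$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ intertwines $P^\kappa$ and $Q^\kappa$ for two distinct values $\kappa\in[0,\infty)$.
\item $\Lambda$ intertwines $P^\kappa$ and $Q^\kappa$ for every $\kappa\in[0,\infty]$.
\item $\Lambda$ intertwines $P^\lambda$ and $Q^\lambda$ for one $\lambda\in[0,\infty]$, and there is a closed densely defined operator $\Theta$ from $K_Y$ to $K_X$ such that, for one pair $(q,\kappa)\in(0,\infty)^2$,
\begin{equation}\label{eq:trace}
\beta^X_{q,\kappa}\Theta\subseteq\Lambda\beta^Y_{q,\kappa},\qquad
\gamma^X_{q,\kappa}\Lambda\subseteq\Theta\gamma^Y_{q,\kappa},\qquad
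g^X_{q,\kappa}\Theta\subseteq\Theta g^Y_{q,\kappa}.
\end{equation}
\end{enumerate}
In that case $\Theta$ is unique, \eqref{eq:trace} holds for all $(q,\kappa)$, and $\Theta$ intertwines $S^{X,q}$ and $S^{Y,q}$ for every $q>0$. If $\Lambda\in\cC$, then $\Theta\in\cC$.
\end{theorem}

We call such a $\Lambda$ a \emph{link}, and $\Theta$ its \emph{trace}. For unitary operators and Laplacians, the implication $(1)\Rightarrow(2)$ is in \cite[Section 7]{AEK}. The value $\kappa=\infty$ has to be excluded from (1), as one sees by taking $X=Y$, $\Lambda=I$ and $\ell^Y=2\ell^X$.

The second theorem is the converse. Its main assertion involves no reference measure.

\begin{theorem}\label{thm:converse}
Let $X$ and $Y$ have the same boundary $B$, as a topological space. The following are equivalent.
\begin{enumerate}
\item For every $x\in B$, the inverse local times of $X$ and $Y$ have the same law under $\Prob_x$.
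\item There are a right process $Z$, with a local time whose boundary is $B$ and with Robin semigroups $R^\kappa$, and sub-Markov kernels $\Lambda_X,\Lambda_Y$, such that $\Lambda_X(x,\cdot)=\Lambda_Y(x,\cdot)=\delta_x$ for $x\in B$ and
\[P^\kappa_t\Lambda_X=\Lambda_XR^\kappa_t,\qquad Q^\kappa_t\Lambda_Y=\Lambda_YR^\kappa_t,\qquad t\geq0,\ \kappa\in[0,\infty].\]
\end{enumerate}
One can take $\Lambda_X(x,\cdot)=\Prob_x((T,X_T)\in\cdot\,;\ T<\infty)$, and likewise for $Y$. These kernels are Markov when the boundary is hit a.s. If moreover $\nu_X=\nu_Y$, then $Z$ has an excessive measure for which $\Lambda_X$ and $\Lambda_Y$ are bounded links whose trace is the identity.
\end{theorem}

To dispense with $Z$, let $\cH\subseteq H$ be the closed span of the ranges of the operators $\beta_{q,1}$, $q>0$, and let $\cN=\bigcap_{q>0}\ker\gamma_{q,1}$. We say that the process is \emph{simple} if $\cH=H$ and $\cN=\{0\}$. In systems theory these properties are called controllability and observability. We say that the process is \emph{symmetric} if its Robin semigroups are self-adjoint, which is the case whenever $P$ is, see \cite{CF}.

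\begin{theorem}\label{thm:single}
Let $\Theta$ be a closed densely defined operator from $K_Y$ to $K_X$ which intertwines $S^{X,q}$ and $S^{Y,q}$ for every $q>0$. Assume that
\begin{equation}\label{eq:nondeg}
\cH_X\cap\cN_X=\{0\}\qquad\text{and}\qquad \cH_Y+\cN_Y\text{ is dense in }H_Y .
\end{equation}
Then $\Theta$ is the trace of a link. Condition \eqref{eq:nondeg} holds if each of the two processes is simple or symmetric. If both are simple and $\Theta\in\cC$, then the link belongs to $\cC$.
\end{theorem}

The construction of this link adapts the state space argument behind \cite{Ar,MM}. Neither half of \eqref{eq:nondeg} can be omitted, see Section~\ref{sec:three}. In particular, the two steps in Theorem~\ref{thm:converse} cannot be reduced to one.

\subsection{Excursions from a regular point}\label{sec:point}
Suppose now that both boundaries consist of one regular point $b$, and that the local times are normalized by $\nu_X=\nu_Y=\delta_b$. This is the setting of \cite{PSZ}. Let $\Phi$ be the Laplace exponent of $\tau$, so that $S^q_s=e^{-s\Phi(q)}$. Define $\varphi_q$, $u_q$ and $\hphi_q\in H$ by
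\[\varphi_q(x)=\E_x[e^{-qT}],\qquad u_q=\frac{\varphi_q}{\Phi(q)},\qquad U_qf(b)=\frac{\langle f,\hphi_q\rangle}{\Phi(q)}.\]
By Fitzsimmons and Getoor \cite[Theorem 3.6]{FG06}, $\hphi_q$ is the analogue of $\varphi_q$ for the dual process, which we shall not need. Replacing $m$ by $km$ replaces $\Phi_Y$ by $k\Phi_Y$. The four claims of \cite[Theorem 2.1]{PSZ} are the following.
\begin{enumerate}[(i)]
\item $\Lambda$ intertwines $P^\dagger$ and $Q^\dagger$.
\item $\Lambda$ intertwines $P$ and $Q$.
\item $\Lambda\varphi^Y_q=\varphi^X_q$ and $\hL\hphi^X_q=\hphi^Y_q$.
\item $\Phi_X(q)=\Phi_Y(q)$.
\end{enumerate}
Here and below, an identity such as $\Lambda\varphi^Y_q=\varphi_q^X$ includes the assertion that $\varphi_q^Y\in\D_\Lambda$.

\begin{theorem}\label{thm:point}
For a closed densely defined operator $\Lambda$, the following are equivalent.
\begin{enumerate}[(a)]
\item Claims {\rm(i)} and {\rm(ii)} hold, and {\rm(iii)} and {\rm(iv)} hold for all $q>0$.
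\item Claim {\rm(i)} holds, and {\rm(iii)} and {\rm(iv)} hold for one $q>0$.
\item Claim {\rm(ii)} holds and, for one $q>0$,
\begin{equation}\label{eq:bc}
\Lambda u^Y_q=u^X_q\qquad\text{and}\qquad U^X_q\Lambda f(b)=U^Y_qf(b),\quad f\in\D_\Lambda.
\end{equation}
\item $\Lambda$ is a link with trace $1$.
\end{enumerate}
Moreover, let $\Lambda$ satisfy {\rm(i)} and {\rm(ii)}, and be injective or have dense range. Then $\Phi_X=k\Phi_Y$ for some $k>0$, and a multiple of $\Lambda$ satisfies {\rm(a)} once $m$ is replaced by $km$.
\end{theorem}

By Theorem~\ref{thm:single}, if each process is simple or symmetric, then $\Phi_X=\Phi_Y$ \emph{if and only if} some $\Lambda$ satisfies (a). The next corollary shows that mass preservation, which is assumed in \cite{PSZ}, is also a consequence of (a) for positive recurrent processes.

\begin{corollary}\label{cor:mass}
Let $X$ and $Y$ have infinite lifetimes, let $\fm$ and $m$ be finite, and let $\Lambda$ be closed and densely defined. If {\rm(i)} holds, $\Lambda\one=\one$ and $\hL\one=\one$, then {\rm(a)} holds. The converse is true if $T<\infty$ a.s.\ under $\Prob_\fm$ and $\Prob_m$.
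\end{corollary}

\begin{remark}
Under (ii), the two identities in \eqref{eq:bc} are Laplace transforms of the last two of the four boundary identities assumed in \cite[Theorem 2.1]{PSZ}. So the other two identities, mass preservation, injectivity and the dense range are all superfluous in the passage from (ii) to (i). Neither identity in \eqref{eq:bc} can be dropped, see Section~\ref{sec:lag}.
\end{remark}

\begin{remark}
For infinite measures, mass preservation is read in an extended sense in \cite{PSZ}, where it serves to derive (iii) and (iv) from (i). That derivation uses that the dual processes are conservative, in other words that $\fm$ and $m$ are invariant. This assumption is not stated in the arXiv version, and it cannot be omitted. Indeed, let $X$ be a Poisson process of rate $1$ on $\{0,1,\dots\}$, and let $Y$ be the same process except that it leaves $b=0$ at rate $1/2$. The counting measure is excessive for both, and $\Lambda=I$ satisfies (i). Yet $P\neq Q$, $\Phi_X(q)=q+1$ and $\Phi_Y(q)=q+1/2$. Theorem~\ref{thm:point} is valid for all excessive measures.
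\end{remark}

For a positive operator, the equality of the exponents can replace the first identity in \eqref{eq:bc}.

\begin{theorem}\label{thm:pos}
Let $\Lambda$ be bounded and positivity preserving. Assume {\rm(ii)} and the second identity in \eqref{eq:bc}. Then $\Lambda\varphi^Y_q\geq\varphi^X_q$ for all $q>0$, and $\Phi_X/\Phi_Y$ is completely monotone. Assume also that $\hphi^X_q>0$ a.e.\ for some $q$. Then {\rm(i)} holds if and only if $\Phi_X/\Phi_Y$ is constant, and {\rm(a)} holds if and only if $\Phi_X=\Phi_Y$.
\end{theorem}

Complete monotonicity of $\Phi_X/\Phi_Y$ is Bertoin's criterion \cite{Be} for the zero set of $X$ to embed regeneratively in that of $Y$.

\subsection{Krein's spectral theory of strings}
We recall two facts from \cite{Kn,KW}. First, consider the strings whose support contains $0$, and their quasi-diffusions $Y$ reflected at $b=0$, with the speed measure as reference measure. Then $Y\mapsto\Phi_Y$ is a bijection onto the unbounded Bernstein functions whose L\'evy measure has a completely monotone density. Second, write $1/\Phi_Y(q)=\int(q+s)^{-1}\sigma(ds)$. The eigenfunction expansion of the string is then a unitary map from $H_Y$ onto $L^2(\sigma)$ which sends $u^Y_q$ to $(q+\cdot)^{-1}$.

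\begin{corollary}\label{cor:krein}
In the setting of Section~\ref{sec:point}, the following are equivalent.
\begin{enumerate}
\item The L\'evy measure of $\Phi_X$ has a completely monotone density.
\item There are a quasi-diffusion $Y$, a process $Z$ with boundary $\{b\}$, and bounded positive links $H_Z\to H_X$ and $H_Z\to H_Y$ with trace $1$.
\end{enumerate}
If $X$ is simple, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] There are a quasi-diffusion $Y$ and $\Lambda\in\cC$ satisfying {\rm(i)--(iv)} for all $q>0$.
\end{enumerate}
In each case the string of $Y$ is unique.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:direct}}
We begin with a lemma on a single process.

\begin{lemma}\label{lem:R}
\begin{enumerate}[(a)]
\item The operator
\[\mathbf R_{q,\kappa}=\begin{pmatrix}U_{q,\kappa}&\beta_{q,\kappa}\\ \gamma_{q,\kappa}&g_{q,\kappa}\end{pmatrix}\]
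is bounded on $H\oplus K$, locally uniformly in $(q,\kappa)\in(0,\infty)^2$, and
\begin{equation}\label{eq:R}
\mathbf R_{q,\kappa}-\mathbf R_{r,\lambda}=\mathbf R_{r,\lambda}\begin{pmatrix}r-q&0\\0&\lambda-\kappa\end{pmatrix}\mathbf R_{q,\kappa}.
\end{equation}
\item $S^q$ is a strongly continuous contraction semigroup on $K$, with resolvent $(g_{q,\kappa})_{\kappa>0}$. In the strong topology, $g_{q,\kappa}\to0$ as $q\to\infty$, and $U_{q,\kappa}$ tends to $U_{q,0}$ as $\kappa\to0$ and to $U_{q,\infty}$ as $\kappa\to\infty$.
\item $\beta_{q,\kappa}$ is injective and $\gamma_{q,\kappa}$ has dense range.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_t=qt+\kappa\ell_t$, whose Revuz measure is $q\fm+\kappa\nu$. Let $dC_t$ be either $f(X_t)dt$ or $h(X_t)d\ell_t$, where $f,h\geq0$ are bounded. Assume that $c=\fm(f)$, respectively $c=\nu(h)$, is finite, and let $v(x)=\E_x\int_0^\infty e^{-A_t}dC_t$. Integration by parts gives
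\[\int_0^te^{-ps}e^{A_s-A_t}dA_s+e^{-A_t}=e^{-pt}+p\int_0^te^{-ps}e^{A_s-A_t}ds .\]
We integrate against $dC_t$ and use the strong Markov property to get
\[\E_x\int_0^\infty e^{-ps}v(X_s)\,dA_s+v(x)=\E_x\int_0^\infty e^{-pt}dC_t+pU_pv(x).\]
By \eqref{eq:revuz}, $\fm(v)\leq c/q<\infty$. Since $p\,\fm(U_pv)\leq\fm(v)$, it follows that $\E_\fm\int_0^\infty e^{-ps}v(X_s)dA_s\leq c/p$. Multiplying by $p$ and letting $p\to\infty$, we obtain
\begin{equation}\label{eq:sub}
(q\fm+\kappa\nu)U_{q,\kappa}\leq\fm,\qquad (q\fm+\kappa\nu)W_{q,\kappa}\leq\nu .
\end{equation}
Also $qU_{q,\kappa}\one+\kappa W_{q,\kappa}\one\leq1$. By the Cauchy--Schwarz inequality, the norms of $U,\beta,\gamma,g$ are therefore at most $1/q$, $(q\kappa)^{-1/2}$, $(q\kappa)^{-1/2}$, $1/\kappa$. Next, with $A'_t=rt+\lambda\ell_t$,
\[e^{-A_t}-e^{-A'_t}=\int_0^te^{-A'_s}e^{-(A_t-A_s)}\,d(A'-A)_s .\]
Integrating against $dC_t$ yields \eqref{eq:R}, pointwise for bounded functions and hence on $H\oplus K$.

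A change of variable gives $g_{q,\kappa}=\int_0^\infty e^{-\kappa s}S^q_s\,ds$. By \eqref{eq:sub}, $\nu$ is excessive for $S^q$, which proves the first assertion of (b). The limits follow by dominated convergence, because $d\ell$ has no atom at $0$.

We record some entries of \eqref{eq:R}, in which the two pairs of parameters may be exchanged. For fixed $\kappa$, which we omit,
\begin{equation}\label{eq:q}
\beta_q-\beta_r=(r-q)U_r\beta_q,\qquad \gamma_q-\gamma_r=(r-q)\gamma_rU_q,\qquad g_q-g_r=(r-q)\gamma_r\beta_q .
\end{equation}
For fixed $q$,
\begin{equation}\label{eq:k}
U_{q,\kappa}-U_{q,\lambda}=(\lambda-\kappa)\beta_{q,\kappa}\gamma_{q,\lambda},\qquad
\gamma_{q,\lambda}=\gamma_{q,\kappa}-(\lambda-\kappa)g_{q,\lambda}\gamma_{q,\kappa}.
\end{equation}
From \eqref{eq:q} and (b), we have the strong limits
\begin{equation}\label{eq:lim}
g_q=\lim_{r\to\infty}(r-q)\gamma_r\beta_q=\lim_{r\to\infty}(r-q)\gamma_q\beta_r .
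\end{equation}
Being a resolvent, $g_q$ is injective and has dense range. This proves (c).
\end{proof}

In the rest of this subsection, an operator without an index $X$ or $Y$ denotes the direct sum of the two, acting on $H_Y\oplus H_X$ or $K_Y\oplus K_X$. Lemma~\ref{lem:R} applies to these sums. Let $G$ and $\Gamma$ be the graphs of $\Lambda$ and $\Theta$. Intertwining means invariance of the graph, and \eqref{eq:trace} reads
\begin{equation}\label{eq:inv}
\beta_{q,\kappa}\Gamma\subseteq G,\qquad\gamma_{q,\kappa}G\subseteq\Gamma,\qquad g_{q,\kappa}\Gamma\subseteq\Gamma .
\end{equation}
Recall that a closed subspace is invariant under a strongly right-continuous contraction semigroup if and only if it is invariant under the resolvent at one point of $(0,\infty)$. This follows from the Neumann series and the uniqueness of Laplace transforms.

\subsubsection{Proof of $(1)\Rightarrow(3)$}
Let the two values be $\kappa_0<\kappa$, put $\varepsilon=\kappa-\kappa_0$, and fix $q>0$. We omit the index $\kappa$, so that here $U_r=U_{r,\kappa}$. By induction on $n$ and the Markov property,
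\[W_r^{\,n}U_rf(x)=\E_x\int_0^\infty e^{-rt-\kappa\ell_t}\frac{\ell_t^{\,n}}{n!}f(X_t)\,dt .\]
Expanding $e^{\varepsilon\ell_t}$, we find
\[U_{r,\kappa_0}-U_r=\sum_{n\geq0}\varepsilon^{n+1}\beta_rg_r^{\,n}\gamma_r .\]
The series converges strongly, by monotone convergence on non-negative functions. For $r>q$, let $M=I+(r-q)U_q$. By \eqref{eq:q}, $M\beta_r=\beta_q$ and $\gamma_rM=\gamma_q$. Hence the operator
\[M(U_{r,\kappa_0}-U_r)M=\sum_{n\geq0}\varepsilon^{n+1}\beta_qg_r^{\,n}\gamma_q\]
leaves $G$ invariant. Let $r\to\infty$. Each term with $n\geq1$ tends strongly to $0$. Moreover $|\beta_qg_r^n\gamma_qf|\leq\beta_qg_q^n\gamma_q|f|$, and the series formed with these bounds converges in norm. Therefore $\beta_q\gamma_qG\subseteq G$.

Define $\Gamma$ as the closure of $\gamma_qG$. Then $\gamma_qG\subseteq\Gamma$ and $\beta_q\Gamma\subseteq G$. By \eqref{eq:q}, $\beta_r\Gamma\subseteq G$ for every $r$, and then \eqref{eq:lim} gives $g_q\Gamma\subseteq\Gamma$. So \eqref{eq:inv} holds. If $(0,h)\in\Gamma$, then $(0,\beta^X_qh)\in G$, whence $\beta_q^Xh=0$ and $h=0$. Thus $\Gamma$ is the graph of a closed operator. Its domain contains $\gamma^Y_q\D_\Lambda$, which is dense by Lemma~\ref{lem:R}(c).

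\subsubsection{Proof of $(3)\Rightarrow(2)$}
Since $g_{q,\kappa}\Gamma\subseteq\Gamma$, we have $g_{q,\lambda}\Gamma\subseteq\Gamma$ for every $\lambda\in(0,\infty)$. By \eqref{eq:k} and \eqref{eq:inv}, the difference $U_{q,\kappa}-U_{q,\lambda}$ leaves $G$ invariant for these $\lambda$. By Lemma~\ref{lem:R}(b), it does so for $\lambda=0$ and $\lambda=\infty$ as well. By hypothesis $G$ is invariant under one $U_{q,\lambda}$. It is therefore invariant under all of them, which is (2). The implication $(2)\Rightarrow(1)$ is trivial.

\subsubsection{Properties of the trace}
We have just shown that $G\oplus\Gamma$ is invariant under one $\mathbf R_{q,\kappa}$. By \eqref{eq:R}, the set of pairs $(q,\kappa)$ with this property is closed by continuity, and open by the Neumann series. So it is all of $(0,\infty)^2$. Hence \eqref{eq:inv} holds for all pairs, and $\Gamma$ is invariant under every $S^q$. In particular, $g_{q,\kappa}\Gamma$ is dense in $\Gamma$, being the range of the resolvent of $S^q|_\Gamma$. By \eqref{eq:lim}, it lies in the closure of $\gamma_{q,\kappa}G$. Therefore
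\begin{equation}\label{eq:unique}
\Gamma=\overline{\gamma_{q,\kappa}G},
\end{equation}
and $\Theta$ is unique. Finally, let $\Lambda\in\cC$. If $\Theta h=0$, then $\Lambda\beta^Y_{q,\kappa}h=0$, so $h=0$. The range of $\Theta$ contains the image of the range of $\Lambda$ under $\gamma^X_{q,\kappa}$, so it is dense. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

\subsubsection{Proof of $(1)\Rightarrow(2)$}
We use the residual time process of Maisonneuve \cite{Ma}. For $(r,x)\in[0,\infty)\times B$, let $(\sigma_s,\xi_s)=(r+\tau_s,X_{\tau_s})$ under $\Prob_x$, and put
\[L_t=\inf\{s\geq0;\ \sigma_s>t\},\qquad Z_t=(\sigma_{L_t}-t,\ \xi_{L_t}).\]
We send $Z_t$ to the cemetery when $\sigma_{L_t}=\infty$. This defines the law of $(Z,L)$ started from $(r,x)$. By (1), we obtain the same law from $Y$.

Let $J=(T,X_T)$, equal to the cemetery if $T=\infty$, and let $\Lambda_XF(x)=\E_x[F(J)]$. With $\theta_t$ the shift and $D_t=\tau_{\ell_t}=t+T\circ\theta_t$, we have
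\[(Z_t,L_t)=((r-t,x),0)\ \text{ for }t<r,\qquad Z_{r+t}=(D_t-t,X_{D_t})=J\circ\theta_t,\qquad L_{r+t}=\ell_t .\]
So $Z$ is right-continuous and starts from $(r,x)$, and $L$ is continuous. We apply the strong Markov property of $X$ at $D_t$. It shows that, given the past of $(Z,L)$ up to time $t$, the process $(Z_{t+\cdot},L_{t+\cdot}-L_t)$ has the law of $(Z,L)$ started from $Z_t$. Thus $Z$ is Markov, with resolvent
\[U^Z_qF(r,x)=\int_0^re^{-qt}F(r-t,x)\,dt+e^{-qr}U^X_q\Lambda_XF(x).\]
Let $F$ be bounded and continuous. The first term is then continuous in $(r,x)$. The function $U^X_q\Lambda_XF$ is a.s.\ right-continuous along the path of $X$, and $D$ is right-continuous and non-decreasing. Hence $t\mapsto U_q^ZF(Z_t)$ is a.s.\ right-continuous. By \cite[Theorem 7.4]{Sh}, this property makes $Z$ a right process.

The Markov property above also shows, as in \cite{Ci}, that given the path of $Z$ the process $L$ has independent increments, and that the conditional law of $L_t$ depends only on $(Z_s)_{s\leq t}$. A continuous non-decreasing process with independent increments is deterministic. So $L$ is adapted to the completed filtration of $Z$, and it is a continuous additive functional of $Z$. It starts to increase at time $r$. Its boundary is therefore $\{0\}\times B$, which we identify with $B$. For $x\in B$ we have $J=(0,x)$ a.s., that is, $\Lambda_X(x,\cdot)=\delta_x$.

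Now let $x\in E$ be arbitrary. By the strong Markov property at $T$,
\begin{equation}\label{eq:law}
(J\circ\theta_t,\ell_t)_{t\geq0}\text{ under }\Prob_x\text{ has the law of }(Z,L)\text{ started from }\Lambda_X(x,\cdot).
\end{equation}
Consequently
\[P^\kappa_t\Lambda_XF(x)=\E_x[e^{-\kappa\ell_t}F(J\circ\theta_t)]=\Lambda_XR_t^\kappa F(x).\]
The same holds for $\kappa=\infty$, with $\one_{\{t<T\}}$ in place of $e^{-\kappa\ell_t}$. The argument for $Y$ is identical.

\subsubsection{Proof of $(2)\Rightarrow(1)$}
For bounded $F$ we have $U^X_{q,\kappa}\Lambda_XF=U^Z_{q,\kappa}F$ on $B$. Fix $x\in B$ and distinct $\kappa,\lambda\in(0,\infty)$. We apply the pointwise identity $U_{q,\kappa}-U_{q,\lambda}=(\lambda-\kappa)W_{q,\kappa}U_{q,\lambda}$ to both processes. It shows that the finite measures $W^X_{q,\kappa}(x,\cdot)$ and $W^Z_{q,\kappa}(x,\cdot)$, which are carried by $B$, give the same integral to $U^Z_{q,\lambda}F$. By the resolvent equation, they give the same integral to $pU^Z_{p,\lambda}F$ for every $p>0$. For continuous $F$, these functions converge boundedly to $F$ as $p\to\infty$. So the two measures are equal.

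Inverting the Laplace transforms in $\kappa$ and then in $q$, we see that the inverse local times of $X$ and $Z$ have the same transition function. They therefore have the same law, and the same is true for $Y$ and $Z$.

\subsubsection{The reference measure}
Assume that $\nu_X=\nu_Y=\nu$, and put $\eta_X=\fm\Lambda_X$. Then $\eta_XR_t^0=\fm P_t\Lambda_X\leq\eta_X$. Choose $h>0$ on $B$ with $\nu(h)<\infty$. The function $W^Z_{1,1}h$ is strictly positive. Since $J\circ\theta_t=(0,X_t)$ for $d\ell$-a.e.\ $t$, \eqref{eq:law} and \eqref{eq:sub} give
\[\eta_X(W^Z_{1,1}h)=\fm(W^X_{1,1}h)\leq\nu(h).\]
So $\eta_X$ is $\sigma$-finite, hence excessive. By \eqref{eq:law} and \eqref{eq:revuz}, the Revuz measure of $L$ relative to $\eta_X$ is $\nu$. The same holds for $\eta_Y=m\Lambda_Y$, and hence for $m_Z=(\eta_X+\eta_Y)/2$.

By Jensen's inequality, $\fm((\Lambda_XF)^2)\leq2m_Z(F^2)$. Thus $\Lambda_X$ is a bounded link. Finally $\gamma^X_{q,\kappa}\Lambda_X=\gamma^Z_{q,\kappa}$, so its trace is the identity by \eqref{eq:unique}. The same applies to $\Lambda_Y$. \qed

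\subsection{Proof of Theorem~\ref{thm:single}}
We use the direct sum notation again, with the index $\kappa=1$ omitted from all operators. Let $\Gamma$ be the graph of $\Theta$, so that $g_q\Gamma\subseteq\Gamma$ for all $q$. Let $G$ be the closed span of $\cN_Y\times\{0\}$ and of the subspaces $\beta_q\Gamma$, $q>0$. By \eqref{eq:q},
\[U_r\beta_q\Gamma\subseteq G,\qquad\gamma_r\beta_q\Gamma\subseteq\Gamma,\qquad\gamma^Y_qU^Y_r\cN_Y=\{0\}\]
for $r\neq q$, and by continuity also for $r=q$. The last relation says that $U^Y_r\cN_Y\subseteq\cN_Y$. Since $\gamma_r^Y\cN_Y=\{0\}$, we conclude that $U_rG\subseteq G$ and that \eqref{eq:inv} holds.

Let $(0,f)\in G$. Then $f\in\cH_X$ by the definition of $G$. Also $(0,\gamma^X_rf)\in\Gamma$ for all $r$, so $f\in\cN_X$. By \eqref{eq:nondeg}, $f=0$. Thus $G$ is the graph of a closed operator $\Lambda$. Its domain contains $\cN_Y$ and every $\beta^Y_q\D_\Theta$, so it is dense by \eqref{eq:nondeg}. By Theorem~\ref{thm:direct}, $\Lambda$ is a link with trace $\Theta$.

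A simple process clearly satisfies both conditions in \eqref{eq:nondeg}. For a symmetric process, \eqref{eq:k} shows that $\beta_q\gamma_q=-\partial_\kappa U_{q,\kappa}|_{\kappa=1}$ is self-adjoint. By Lemma~\ref{lem:R}(c), its kernel is $\ker\gamma_q$ and its range is dense in that of $\beta_q$. Hence $\cN=\cH^\perp$, and both conditions hold again.

Finally, let both processes be simple and let $\Theta\in\cC$. If $\Lambda f=0$, then $\Theta\gamma^Y_qf=0$ for all $q$, so $f\in\cN_Y=\{0\}$. The range of $\Lambda$ contains the image of the range of $\Theta$ under every $\beta_q^X$, so it is dense in $\cH_X=H_X$. \qed

\subsection{Proofs of Theorems~\ref{thm:point} and \ref{thm:pos}}
Here $K=\R$, and operators refer again to a single process. We first collect some formulas, which are essentially those of \cite{FG06}. We have
\begin{equation}\label{eq:one}
g_{q,\kappa}=\frac1{\kappa+\Phi(q)},\qquad\beta_{q,\kappa}1=\frac{\varphi_q}{\kappa+\Phi(q)},\qquad\gamma_{q,\kappa}f=\frac{\langle f,\hphi_q\rangle}{\kappa+\Phi(q)}.
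\end{equation}
The first formula is clear, and the second follows from the strong Markov property at $T$. By \eqref{eq:k}, the bounded functional $(\kappa+\Phi(q))\gamma_{q,\kappa}$ does not depend on $\kappa$. Letting $\kappa\to0$ gives both the existence of $\hphi_q$ and the third formula. By Lemma~\ref{lem:R}, $\varphi_q$ and $\hphi_q$ are non-zero in $H$, and $\Phi(\infty)=\infty$. Letting $\kappa\to\infty$ in \eqref{eq:sub} gives $0\leq\hphi_q\leq1$ and $q\,\fm(\varphi_q)\leq\Phi(q)$.

The strong Markov property also gives
\begin{equation}\label{eq:dyn}
U_qf=U^\dagger_qf+U_qf(b)\,\varphi_q .
\end{equation}
Inserting \eqref{eq:one} in \eqref{eq:q}, and letting $\kappa\to\infty$ or $\kappa\to0$, we obtain
\begin{gather}
\varphi_q=\varphi_r+(r-q)U_q^\dagger\varphi_r,\qquad\hphi_q=\hphi_r+(r-q)(U_q^\dagger)^*\hphi_r,\label{eq:phi}\\
u_q=u_r+(r-q)U_qu_r,\qquad U_qf(b)=U_r\big(f+(r-q)U_qf\big)(b),\label{eq:u}\\
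\frac1{\Phi(q)}-\frac1{\Phi(r)}=(r-q)U_qu_r(b),\qquad\Phi'(q)=\langle\varphi_q,\hphi_q\rangle.\label{eq:Phi}
\end{gather}
In particular, under (ii), each identity in \eqref{eq:bc} extends from one $q$ to all $q$ by \eqref{eq:u}. This remains true if its right-hand side is multiplied by a constant.

\subsubsection{Proof of Theorem~\ref{thm:point}}
By \eqref{eq:one}, the relations \eqref{eq:trace} with $\Theta=1$ are equivalent to (iii) and (iv) at the same $q$. So Theorem~\ref{thm:direct} gives (b) $\Rightarrow$ (d) $\Rightarrow$ (a). Clearly (a) implies (b) and (c).

Assume (c). Then $\Lambda u_r^Y=u_r^X$ for all $r$, so $U^X_qu^X_r(b)=U^Y_qu^Y_r(b)$. By \eqref{eq:Phi},
\[\frac1{\Phi_X(q)}-\frac1{\Phi_X(r)}=\frac1{\Phi_Y(q)}-\frac1{\Phi_Y(r)}.\]
Letting $r\to\infty$ gives (iv), and \eqref{eq:bc} then becomes (iii). Theorem~\ref{thm:direct}, with $\lambda=0$, gives (d).

For the last assertion, assume (i) and (ii), and fix $q$. By \eqref{eq:dyn}, the pair
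\[\big(U^Y_qf(b)\,\varphi_q^Y,\ U^X_q\Lambda f(b)\,\varphi^X_q\big)\]
lies in the graph of $\Lambda$ for every $f\in\D_\Lambda$. Since $\D_\Lambda$ is dense, $U^Y_qf(b)\neq0$ for some such $f$. Hence there is a real number $c$ with
\begin{equation}\label{eq:c}
\Lambda\varphi_q^Y=c\,\varphi_q^X\qquad\text{and}\qquad U_q^X\Lambda f(b)=c\,U_q^Yf(b),\quad f\in\D_\Lambda .
\end{equation}
If $c=0$, then $\Lambda$ annihilates $\varphi_q^Y$ and its range is orthogonal to $\hphi_q^X$, which is excluded. So we may divide $\Lambda$ by $c$ and assume that $c=1$.

By (i) and \eqref{eq:phi}, $\Lambda\varphi^Y_r=\varphi^X_r$ for all $r$. By (ii) and \eqref{eq:u}, $\Lambda u_r^Y=ku_r^X$ for all $r$, where $k=\Phi_X(q)/\Phi_Y(q)$. Comparing the two gives $\Phi_X=k\Phi_Y$. Replacing $m$ by $km$ divides $u^Y_q$ by $k$, after which (c) holds. \qed

\subsubsection{Proof of Theorem~\ref{thm:pos}}
Put $w_q=\Lambda u_q^Y\geq0$ and $e_q=w_q-\varphi_q^X/\Phi_Y(q)$, and let $U^\dagger_q$ refer to $X$. By (ii) and \eqref{eq:u}, $w_q=w_r+(r-q)U^X_qw_r$. By hypothesis and \eqref{eq:Phi},
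\[(r-q)U_q^Xw_r(b)=\frac1{\Phi_Y(q)}-\frac1{\Phi_Y(r)}.\]
Hence \eqref{eq:dyn} and then \eqref{eq:phi} give
\[e_q=w_r+(r-q)U_q^\dagger w_r-\frac{\varphi_q^X}{\Phi_Y(r)}=e_r+(r-q)U_q^\dagger e_r .\]
For $r>q$, the first expression is at least $-\varphi^X_q/\Phi_Y(r)$. Letting $r\to\infty$ shows that $e_q\geq0$, that is, $\Lambda\varphi^Y_q\geq\varphi_q^X$. The second expression shows that $q\mapsto e_q$ is smooth, with
\[(-1)^n\partial_q^ne_q=n!\,(U_q^\dagger)^ne_q\geq0 .\]
By \eqref{eq:phi}, $(-1)^n\partial_q^n\hphi^X_q\geq0$ as well. With $\rho=\Phi_X/\Phi_Y$, we get from \eqref{eq:Phi} that
\[\langle e_q,\hphi_q^X\rangle=\Phi_X(q)\,U_q^Yu_q^Y(b)-\frac{\Phi_X'(q)}{\Phi_Y(q)}=\frac{\Phi_X(q)\Phi_Y'(q)}{\Phi_Y(q)^2}-\frac{\Phi_X'(q)}{\Phi_Y(q)}=-\rho'(q).\]
By Leibniz's rule, $-\rho'$ is completely monotone. Since $\rho>0$, so is $\rho$.

If (i) holds, then \eqref{eq:c} holds with $c=1$, and the argument following \eqref{eq:c} shows that $\rho$ is constant. Conversely, let $\rho\equiv k$ and $\hphi_q^X>0$ a.e. The last display forces $e_q=0$, that is, $\Lambda u_q^Y=ku_q^X$. After replacing $m$ by $km$, condition (c) of Theorem~\ref{thm:point} holds. This gives (i), and it gives (a) for the original $m$ when $k=1$. Finally, (a) contains $\Phi_X=\Phi_Y$. \qed

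\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
A finite excessive measure of a process with infinite lifetime is invariant. The expression in \eqref{eq:revuz} then does not depend on $p$, so $q\,\fm(u_q)=1$. We apply \eqref{eq:dyn} to $f=\one$, and we also integrate it against $\fm$. This gives, for each process,
\[\varphi_q=\one-qU_q^\dagger\one,\qquad\hphi_q=\one-q(U_q^\dagger)^*\one,\qquad\Phi(q)=q\langle\one,\varphi_q\rangle=q\langle\one,\hphi_q\rangle .\]
Under (i), $\hL$ intertwines the adjoint killed resolvents. So $\Lambda\one=\one$ and $\hL\one=\one$ give (iii). Then $\Phi_X(q)=q\langle\Lambda\one,\hphi_q^X\rangle=q\langle\one,\hphi_q^Y\rangle=\Phi_Y(q)$, and (b) holds.

Conversely, if $T<\infty$ a.s., then $\varphi_q\to\one$ in $H$ as $q\to0$. The same holds for $\hphi_q$, which takes values in $[0,1]$ and has the same integral as $\varphi_q$. Since $\Lambda$ and $\hL$ are closed, we may pass to the limit in (iii).
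\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:krein}]
Each of (2) and (3) gives $\Phi_X=\Phi_Y$, and hence (1) and the uniqueness of the string. Assume (1). Since $\Phi_X$ is unbounded, it is the exponent of a quasi-diffusion $Y$, and Theorem~\ref{thm:converse} gives (2). The functions $(q+\cdot)^{-1}$ are total in $L^2(\sigma)$, by uniqueness of Stieltjes transforms, so $\cH_Y=H_Y$. As $Y$ is symmetric, $\cN_Y=\cH_Y^\perp=\{0\}$, and $Y$ is simple. If $X$ is simple too, Theorems~\ref{thm:single} and \ref{thm:point} give (3).
\end{proof}

\section{Self-similar semigroups and counterexamples}\label{sec:ex}

\subsection{Reflected self-similar semigroups}
For $\theta\in(0,1)$, let $\mathcal S_\theta$ be the class of right processes on $[0,\infty)$ with the following properties.
\begin{itemize}
\item For $c>0$, the process $(cX_{t/c})_{t\geq0}$ under $\Prob_x$ has the law of $X$ under $\Prob_{cx}$.
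\item The point $b=0$ is regular, and it is hit with positive probability from $x>0$.
\item The measure $\fm(dx)=x^{-\theta}dx$ is excessive.
\end{itemize}
These classes contain the recurrent extensions of Rivero \cite{Ri} and Fitzsimmons \cite{Fi} with index $1$, since the occupation measure of their excursions is excessive and is a power by scaling. The class $\mathcal S_\theta$ contains the reflected squared Bessel process with generator $xf''+(1-\theta)f'$.

In \cite[Theorem 4.1]{PSZ}, the spectrally negative extensions that leave $0$ continuously are linked to that process by an explicit Markov kernel. Weak similarities between self-similar semigroups are also studied by Patie and Sarkar \cite{PS}. The next result allows jumps of both signs, including jumps out of $0$, although the operator need not be positive or bounded.

\begin{theorem}
Every $X\in\mathcal S_\theta$ is simple, and $\Phi_X(q)=\Phi_X(1)q^\theta$. For $X\in\mathcal S_\theta$ and $Y\in\mathcal S_{\theta'}$, some $\Lambda\in\cC$ satisfies both {\rm(i)} and {\rm(ii)} if and only if $\theta=\theta'$.
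\end{theorem}

\begin{proof}
Scaling gives $\varphi_q(x)=\varphi_1(qx)$ and $U_qf(0)=q^{-1}U_1[f(\cdot/q)](0)$. The latter means that
\[\frac{\hphi_q(x)}{\Phi(q)}=q^{-\theta}\,\frac{\hphi_1(qx)}{\Phi(1)}.\]
By \eqref{eq:Phi}, $\Phi'(q)/\Phi(q)=C/q$ for a constant $C$. Thus $\Phi(q)=\Phi(1)q^C$ and $\hphi_q(x)=q^{C-\theta}\hphi_1(qx)$. Since $\hphi_q\leq1$ for all $q$ and $\hphi_1\neq0$, we must have $C=\theta$.

By \eqref{eq:one}, $\cH$ and $\cN^\perp$ are the closed spans of the dilates of $w=\varphi_1$ and $w=\hphi_1$ respectively. In both cases $0\leq w\leq1$ and $0<\fm(w)\leq\Phi(1)$, where for $\hphi_1$ we use $U_1\one(0)\leq1$. So the Mellin transform $\int_0^\infty w(x)x^{z-1}dx$ is analytic in the strip $0<\Re z<1-\theta$, and is not identically zero. Its zeros on the line $\Re z=(1-\theta)/2$ are therefore isolated.

Up to a constant, the Mellin transform is unitary from $L^2(\fm)$ onto $L^2$ of this line, and it turns dilations into multiplications by characters. Let $f$ be orthogonal to all dilates of $w$. The product of the transform of $w$ with the conjugate of that of $f$ is then an integrable function with zero Fourier transform. Hence $f=0$, and $X$ is simple.

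If $\theta=\theta'$, we rescale $m$ so that $\Phi_X=\Phi_Y$, and apply Theorem~\ref{thm:single} with $\Theta=1$. The converse follows from the last assertion of Theorem~\ref{thm:point}.
\end{proof}

\subsection{Laguerre semigroups}\label{sec:lag}
Let $0<\theta<\theta'<1$. Let $X$ be the reflected Laguerre process with generator $xf''+(1-\theta-x)f'$, and let $\fm$ be its invariant law, the Gamma law of parameter $1-\theta$. Define $Y$ and $m$ in the same way with $\theta'$. We use the classical kernel $\Lambda f(x)=\E[f(x\mathsf B)]$, where $\mathsf B$ has the Beta law of parameters $(1-\theta',\theta'-\theta)$, see \cite{CPY}.

Since $\fm\Lambda=m$, the operator $\Lambda$ is a contraction with $\Lambda\one=\one$ and $\hL\one=\one$. It multiplies $x^n$ by the ratio of rising factorials $(1-\theta')_n/(1-\theta)_n$, from which one checks that it intertwines the generators on polynomials. It therefore maps the orthogonal eigenpolynomials of $Q$ to non-zero multiples of those of $P$. So $\Lambda\in\cC$ and (ii) holds. As $\Lambda f(0)=f(0)$, the second identity in \eqref{eq:bc} holds for polynomials, and hence for all $f$.

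However, by \cite[Theorem 4.1]{PSZ}, $\Phi_X(q)=\Gamma(q+\theta)/(\Gamma(\theta)\Gamma(q))$, and $\Phi_Y$ is given by the same formula with $\theta'$. These functions are not proportional, so (i) fails by Theorem~\ref{thm:point}. Thus the first identity in \eqref{eq:bc} cannot be dropped. Passing to $\hL$ shows the same for the second.

\subsection{The same inverse local time without a link}\label{sec:three}
For $a>1$, consider the irreducible chain on $\{0,1,2\}$ with jump rates
\[0\to2:\ 1,\qquad2\to1:\ a-1,\qquad2\to0:\ 1,\qquad1\to0:\ 1 .\]
We take $b=0$ and the invariant measure $(1,(a-1)/a,1/a)$, so that $\ell$ is the time spent at $0$. From either of the states $1$ and $2$, the time $T$ is exponential with mean $1$. Hence $\Phi(q)=q+q/(q+1)$, whatever the value of $a$. A first-jump decomposition gives
\begin{equation}\label{eq:three}
\Phi(q)U_qf(0)=f(0)+\frac{(a-1)f(1)}{(q+1)(q+a)}+\frac{f(2)}{q+a}.
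\end{equation}

Let $X$ and $Y$ correspond to distinct values $a$ and $a'$. We claim that \emph{the only operator satisfying both {\rm(i)} and {\rm(ii)} is $\Lambda=0$}. Indeed, by \eqref{eq:c} and \eqref{eq:u}, there is a constant $c$ such that $U^X_q\Lambda f(0)=c\,U^Y_qf(0)$ for all $f$ and $q$. Take $f=\one_{\{2\}}$ and multiply by $\Phi(q)$. The right-hand side becomes $c/(q+a')$, while by \eqref{eq:three} the left-hand side has no pole at $-a'$. So $c=0$. The three functions of $q$ in \eqref{eq:three} are linearly independent, and therefore $\Lambda f=0$ for every $f$.

For these chains $\cN=\{0\}$ and $\dim\cH=2$, so only the second condition in \eqref{eq:nondeg} fails. Time reversal exchanges $\varphi_q$ and $\hphi_q$ and replaces intertwining operators by their adjoints. It gives an example in which only the first condition fails. Finally, the quasi-diffusion with exponent $\Phi$ has two states. So statement (3) of Corollary~\ref{cor:krein} fails for these chains, although (1) holds, and simplicity cannot be omitted there.

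\end{document}
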